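\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Vol}{\mathrm{Vol}}

\title{Embeddability between $3$-manifolds is never stable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every compact oriented $3$-manifold without spherical boundary components is a limit, both for the $Y_k$-equivalences and profinitely, of hyperbolic $3$-manifolds of which only finitely many embed in any given compact $3$-manifold. This removes the hypothesis on the target from a theorem of Belletti and Detcherry, a hypothesis which, contrary to their conjecture, can fail. In their model of random $3$-manifolds, we show that the probability of embedding in a given target tends to zero exponentially fast. The proofs rely on Heegaard distance and on random walks on electrified curve graphs.
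\end{abstract}

\maketitle

\section{Introduction}

The starting point of this article is the following question.

\begin{ques}\label{ques:main}
Let $N$ and $M$ be $3$-manifolds. Are there arbitrarily small modifications of $N$ that do not embed in $M$? If so, how common are they?
\end{ques}

Our $3$-manifolds are smooth, compact, connected and oriented, and may have boundary. Embeddings and homeomorphisms between them need not preserve orientations. A $3$-manifold is \emph{hyperbolic} if, once its toral boundary components are removed, it has a complete hyperbolic metric of finite volume with totally geodesic boundary. We write $\|M\|$ for the simplicial volume of $M$ relative to its boundary.

Belletti and Detcherry \cite{BD} measure the size of a modification in two ways. The first uses the lower central series $\Gamma_kI(F)$ of the Torelli subgroup $I(F)$ of the mapping class group $\Mod(F)$ of a surface $F$.

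\begin{dfn}
We write $N\underset{Y_k}{\sim}N'$ if $N'$ results from $N$ by cutting along a surface $F$ with at most one boundary component and regluing by an element of $\Gamma_kI(F)$.
\end{dfn}

The second asks that $\pi_1(N)$ and $\pi_1(N')$ have the same finite quotients up to a large order. In both senses, \cite[Theorem 1.2]{BD} answers the first part of Question \ref{ques:main} positively when $M$ is \emph{very good}. This means that the $\mathrm{SO}(3)$ Witten--Reshetikhin--Turaev invariant $RT_p(M)$ is non-zero for all but finitely many primes $p$. It is conjectured in \cite{BD} that every $3$-manifold is very good; Proposition \ref{prop:bad} shows that this is false. Our main theorem nevertheless disposes of the hypothesis, with a single sequence that serves for all $M$.

\begin{thm}\label{thm:intro1}
Let $N$ be a $3$-manifold without spherical boundary components. There are hyperbolic $3$-manifolds $N_k\underset{Y_k}{\sim}N$, $k\geq1$, such that $\pi_1(N_k)$ and $\pi_1(N)$ have the same quotients of order at most $k$, and:
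\begin{enumerate}
\item $N_k$ embeds in no $3$-manifold $M$ with $\|M\|\leq k$, and in no closed $3$-manifold of Heegaard genus at most $k$;
\item $N_i$ does not embed in $N_j$ for $i\neq j$;
\item $\Vol(N_k)\to\infty$, and $N_k$ contains no essential surface $S$ with $\chi(S)\geq-2k$.
\end{enumerate}
\end{thm}

Given any $M$, discarding the first few terms leaves a sequence none of whose members embeds in $M$. The condition on $\partial N$ is forced by the hyperbolicity of the $N_k$. Infinite families as in (2) were obtained in \cite[Corollary 6.2]{BD} when $N$ embeds in a rational homology sphere.

One can also keep a given embedding of $N$ while excluding all the targets that it does not force.

\begin{thm}\label{thm:intro2}
Let $N$ be the exterior, in a closed $3$-manifold $M_0$, of a non-empty disjoint union $U$ of handlebodies of positive genus. There are hyperbolic $3$-manifolds $N_k\underset{Y_k}{\sim}N$, each the exterior of an embedding of $U$ in $M_0$, such that $\pi_1(N_k)$ and $\pi_1(N)$ have the same quotients of order at most $k$, and such that for every $M$ with $\|M\|\leq k$,
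$$N_k \text{ embeds in } M\iff M_0\text{ is a connected summand of } M.$$
\end{thm}

Detcherry, Godfard and Santharoubane \cite[Section 1.3.3]{DGS} constructed exteriors of $U$ in $M_0$ that do not embed in a closed manifold $M$, assuming that some maximal ideal prime to $p$ contains $RT_p(M_0)$ but not $RT_p(M)$. Theorem \ref{thm:intro2} replaces this by a necessary and sufficient condition.

For the second part of Question \ref{ques:main}, we use the variant of the Dunfield--Thurston model \cite{DuT} considered in \cite{BD}. Let $N=C\cup_FH$ be a Heegaard splitting of genus $g\geq2$, where $H$ is a handlebody and $C$ is a compression body. We assume that $C$ is non-trivial, since otherwise regluing only produces handlebodies. Let $\mu$ be a probability measure on $\Mod(F)$, let $f_n$ be the product of $n$ independent elements of law $\mu$, and let
$$N'_n=C\cup_Ff_nH$$
be the manifold obtained by regluing $H$ by $f_n$. We make no symmetry or moment assumption on $\mu$.

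\begin{thm}\label{thm:intro3}
Let $G$ be the group generated by the support of $\mu$. Assume that $G$ is not virtually cyclic, and that no finite index subgroup of $G$ extends over a non-trivial compression body. These conditions hold for every infinite normal subgroup of $\Mod(F)$, such as $\Gamma_kI(F)$. Then there is $c>0$ such that, for every $3$-manifold $M$ and all $n$ large enough,
$$\Prob(N'_n\text{ embeds in }M)\leq e^{-cn}.$$
Almost surely, every $3$-manifold contains $N'_n$ for only finitely many $n$.
\end{thm}

It was known \cite[Theorem 1.3]{BD} that, for $G=\Gamma_kI(F)$ and $M$ very good, the probability of \emph{not} embedding has positive lower limit. Our last result makes Theorem \ref{thm:intro3} uniform in $M$. Unlike the previous ones, its proof uses a preprint, namely a volume estimate of Hamenst\"adt and J\"ackel \cite{HJ} which we quote as Theorem \ref{thm:HJ}.

\begin{thm}\label{thm:intro4}
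Under the same hypotheses, there is $c>0$ such that for all $n$ large enough,
$$\Prob(N'_n\text{ embeds in some }M\text{ with }\|M\|\leq cn)\leq e^{-cn}.$$
\end{thm}

The hypotheses on $G$ cannot be dropped, and the exponential and linear rates are optimal; see Remark \ref{rem:sharp}.

The proofs make no use of quantum topology. If $C\cup_FH$ embeds in $M$, then $C$ can be enlarged to a compression body whose Hempel distance from $H$ is bounded in terms of $M$. We therefore have to move $H$ away from \emph{all} enlargements of $C$ at once. The main tool for this is the stability theorem of Maher and Schleimer \cite{MS} for disc sets in the curve graph.

Section \ref{sec:overview} reviews earlier techniques and contains the counterexample announced above, and Section \ref{sec:background} collects the results that we quote. We establish the embedding obstruction in Section \ref{sec:obstruction} and study random walks in Section \ref{sec:walks}. Theorems \ref{thm:intro1} and \ref{thm:intro2} are proved in Section \ref{sec:main}, and Theorems \ref{thm:intro3} and \ref{thm:intro4} in Section \ref{sec:proba}.

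\section{Overview of earlier techniques}\label{sec:overview}

The results of \cite{BD,DGS} come from the ideals of Frohman and Kania-Bartoszy\'nska \cite{FKB}. The ideal $I_p(N)$ is generated by the invariants $RT_p$ of the closed manifolds containing $N$, so that an embedding of $N$ in $M$ forces $I_p(M)\subseteq I_p(N)$. This carries no information when $RT_p(M)=0$, which can happen at every prime at once.

\begin{prop}\label{prop:bad}
For $t\in\Z$, let $E_t$ be the torus bundle with monodromy $\left(\begin{smallmatrix}t&-1\\1&0\end{smallmatrix}\right)$. If $p\geq5$ is prime and $t^2-4$ is a non-zero square modulo $p$, then $RT_p(E_t)=0$. Consequently
$$RT_p(E_0\#E_1\#E_4)=0\quad\text{for every prime }p\geq5.$$
\end{prop}

\begin{proof}
Up to a unit, $RT_p(E_t)$ is the trace of the monodromy on the space $RT_p(T^2)$ of \cite{BHMV}. In a suitable basis indexed by $1\leq j\leq\frac{p-1}{2}$, the standard generators of $\mathrm{SL}_2(\Z)$ act, up to scalars, by $\mathrm{diag}(u^{j^2})$ and $(u^{2jl}-u^{-2jl})_{j,l}$, where $u$ is a primitive $p$-th root of unity. As is well known (see for instance \cite{LW}), this is projectively the Weil representation of $\mathrm{SL}_2(\F_p)$ restricted to the odd functions on $\F_p$.

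By hypothesis, the monodromy is conjugate in $\mathrm{SL}_2(\F_p)$ to $\mathrm{diag}(a,a^{-1})$ with $a\neq\pm1$. In the Weil representation this element acts, up to a scalar, by $\varphi(x)\mapsto\varphi(ax)$. It permutes the lines spanned by the functions $\delta_x-\delta_{-x}$, $x\in\F_p^*/\pm1$, and fixes none of them. Hence its trace is zero.

For $t=0,1,4$, the numbers $t^2-4$ are $-4,-3,12$. They are non-zero modulo $p$ and their product is $12^2$, so at least one is a square modulo $p$. Finally, $RT_p$ is multiplicative under connected sum up to a unit.
\end{proof}

This disproves the conjecture of \cite[Remark 3.14]{BD}. It says nothing about hyperbolic manifolds, nor therefore about the Chen--Yang conjecture for them.

\medskip

We turn to Heegaard distance. Maher \cite{Ma} showed that random closed Heegaard splittings have linearly growing distance. Large distance is not by itself an obstruction to embedding, since there are knots in $S^3$ whose exteriors have splittings of fixed genus and arbitrarily large distance \cite{MiMS}.

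Maher and Schleimer \cite{MS} proved that the curve graph keeps infinite diameter when all disc sets are coned off. They also showed that every term of the Johnson filtration contains loxodromic elements for this coarser metric, and gave applications to random splittings; see also \cite{MMS}. Agol and Freedman \cite{AF} combined this metric with maximal compression bodies to show that certain Heegaard splittings do not arise from embeddings in $\R^4$. Their argument essentially contains the case $M=S^3$ of the obstruction of Section \ref{sec:obstruction}.

\section{Definitions and background}\label{sec:background}

\subsection{Compression bodies and Heegaard distance}

Let $F$ be a closed oriented surface of genus $g\geq2$, and let $\cC$ be its curve graph, with metric $d$. A \emph{compression body} $V$ is obtained from $F\times[0,1]$ by attaching $2$-handles along $F\times\{0\}$ and filling the resulting spheres with balls. It is considered up to homeomorphisms that are the identity on $F=F\times\{1\}$, and we put $\partial_-V=\partial V\setminus F$. It is determined by its \emph{disc set} $\cD(V)\subset\cC$, the set of curves that bound discs in $V$.

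We write $V\leq W$ if $\cD(V)\subseteq\cD(W)$. Equivalently, $W$ is obtained from $V$ by attaching compression bodies along $\partial_-V$. The \emph{height}
$$h(V)=2g-1-\sum_{S}(2\,\mathrm{genus}(S)-1),$$
where $S$ runs over the components of $\partial_-V$, is strictly increasing for this order, and is maximal exactly for handlebodies. We refer to \cite{BV} for these facts.

Let $\cV$ be the countable set of non-trivial compression bodies. The group $\Mod(F)$ acts on $\cV$, and the stabilizer $\Mod(V)$ of $V$ consists of the classes that extend over $V$. The \emph{Hempel distance} of $V,W\in\cV$ is $d(V,W)=d(\cD(V),\cD(W))$. A connected, orientable, properly embedded surface is \emph{essential} if it is incompressible and not boundary parallel, or is a sphere bounding no ball.

\begin{thm}[\cite{He,Ha,Sc}]\label{thm:distance}
If $V\cup_FW$ contains an essential surface $S$, then $d(V,W)\leq2-\chi(S)$. If $d(V,W)\geq3$, then $V\cup_FW$ is hyperbolic.
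\end{thm}

The second assertion uses geometrization. Now let $Y$ be an irreducible $3$-manifold. A closed connected separating surface $P\subset Y$ is \emph{strongly irreducible} if it compresses to both sides, but not along disjoint discs. Compressing $P$ as far as possible to both sides gives a submanifold $Y_P$ of which $P$ is a Heegaard surface. Let $d(P)$ be the distance of this splitting.

\begin{thm}[Scharlemann--Tomova \cite{STo}]\label{thm:ST}
Let $P,Q\subset Y$ be strongly irreducible. Then $Y_P$ and $Y_Q$ can be isotoped to be disjoint, or $P$ and $Q$ are isotopic, or $d(P)\leq2\,\mathrm{genus}(Q)$.
\end{thm}

\subsection{Equivalence relations on $3$-manifolds}

Let $T_q(F)$ be the normal subgroup generated by the $q$-th powers of Dehn twists. Following \cite{BD}, we twist by elements of
$$G_k(F)=\Gamma_kI(F)\cap T_{k!}(F).$$

\begin{lem}\label{lem:Gk}
Let $N=C\cup_FH$ with $H$ a handlebody, let $f\in G_k(F)$ and put $N_f=C\cup_FfH$. Then $N_f\underset{Y_k}{\sim}N$, and $\pi_1(N_f)$ and $\pi_1(N)$ have the same quotients of order at most $k$. Moreover, $G_k(F)\cap\Mod(H_0)$ is infinite for every handlebody $H_0$.
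\end{lem}

\begin{proof}
The first claim is the definition. For the second we argue as in \cite[Section 3.5]{BD}. Let $Q$ be a group of order at most $k$. The power $t_a^{k!}$ of a Dehn twist changes a loop by inserting conjugates of $a^{\pm k!}$, so it fixes every homomorphism $\pi_1(F)\to Q$ up to conjugacy. The same is then true of $f$. Thus a homomorphism $\pi_1(C)\to Q$ kills $\cD(H)$ if and only if it kills $f\cD(H)$; that is, it factors through $\pi_1(N)$ if and only if it factors through $\pi_1(N_f)$.

Finally, take two separating curves $a,b\in\cD(H_0)$ that intersect essentially. Then $t_a^{k!}$ and $t_b^{k!}$ generate a free group of rank two in $I(F)\cap T_{k!}(F)\cap\Mod(H_0)$. The $k$-th term of its lower central series is infinite and lies in $G_k(F)\cap\Mod(H_0)$.
\end{proof}

\subsection{Electrified curve graphs}

Fix a curve $o\in\cC$, and write $(x\cdot y)$ for Gromov products based at $o$. The graph $\cC$ is Gromov hyperbolic \cite{MM1}, every point of $\partial\cC$ is the endpoint of a geodesic ray \cite{Mi}, and the disc sets are uniformly quasi-convex \cite{MM2}. Let $\Lambda(V)\subset\partial\cC$ be the limit set of $\cD(V)$.

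\begin{thm}[Maher--Schleimer {\cite[Theorem 4.2]{MS}}]\label{thm:MS}
Let $\gamma$ be a geodesic ray in $\cC$, let $r\geq0$, and let $V_i\in\cV$ be such that $\gamma([0,i])$ lies in the $r$-neighbourhood of $\cD(V_i)$ for all $i$. Then there is $W\in\cV$ such that $W\leq V_i$ for infinitely many $i$, and $\gamma$ lies in a bounded neighbourhood of $\cD(W)$.
\end{thm}

By quasi-convexity, and after passing to a subsequence, this yields the following form of the theorem.

\begin{itemize}
\item[(S)] \emph{If $d(o,\cD(V_i))$ is bounded and $x_i\in\cD(V_i)$ converges to $\xi\in\partial\cC$, then $\xi\in\Lambda(W)$ for some $W\in\cV$ with $W\leq V_i$ for infinitely many $i$.}
\end{itemize}

A family $\cA\subseteq\cV$ is \emph{hereditary} if $W\in\cV$, $V\in\cA$ and $W\leq V$ imply $W\in\cA$. The two examples we need are $\cV$ itself and $\cV\setminus\{H_0\}$ for a handlebody $H_0$. Let $(Z_\cA,d_\cA)$ be obtained from $\cC$ by adding a vertex for each $V\in\cA$, joined to every curve of $\cD(V)$ by an edge of length $\frac12$. For $C,V,H\in\cA$ with $C\leq V$, we have $d_\cA(C,V)\leq1$ and $d_\cA(V,H)\leq d(V,H)+1$. Hence
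\begin{equation}\label{eq:electric}
d(V,H)\geq d_\cA(C,H)-2.
\end{equation}

The next lemma is due to Maher and Schleimer when $\cA=\cV$.

\begin{lem}\label{lem:boundary}
Let $\cA$ be hereditary. Then $Z_\cA$ is Gromov hyperbolic, and $\partial Z_\cA$ is identified with a subset of $\partial\cC$, equivariantly for the mapping classes preserving $\cA$. If $\xi\in\partial\cC$ lies in no $\Lambda(V)$ with $V\in\cA$, then $\xi\in\partial Z_\cA$, and curves converging to $\xi$ in $\cC$ also converge to $\xi$ in $Z_\cA$.
\end{lem}

\begin{proof}
Coning off uniformly quasi-convex subsets preserves hyperbolicity, and sends geodesics to uniform reparametrized quasi-geodesics \cite[Corollary 2.4]{KR}. By \cite[Theorem 3.2]{DoT}, $\partial Z_\cA$ is then identified with the set of endpoints of rays of $\cC$ that are unbounded in $Z_\cA$, and convergence to such a point in $\cC$ implies convergence in $Z_\cA$. It remains to show that if a geodesic ray $\gamma$ from $o$ to $\xi$ is bounded in $Z_\cA$, then $\xi\in\Lambda(W)$ for some $W\in\cA$.

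For such a ray there are an integer $m$ and curves $o=x_0^n,\dots,x_m^n=\gamma(n)$ such that consecutive curves are equal, disjoint, or in the disc set of a common member of $\cA$. After passing to a subsequence, there is $j$ such that $(x_j^n\cdot\xi)$ is bounded while $(x_{j+1}^n\cdot\xi)\to\infty$. For large $n$, these two curves are neither equal nor disjoint, so they lie in some $\cD(V_n)$ with $V_n\in\cA$. Their Gromov product is bounded, so $d(o,\cD(V_n))$ is bounded by quasi-convexity. Now (S) provides $W$, and $W\in\cA$ by heredity.
\end{proof}

\subsection{Random walks}

A subgroup of $\Mod(F)$ is \emph{non-elementary} if it contains two pseudo-Anosov elements with disjoint pairs of fixed points in $\partial\cC$. We use the following standard facts \cite{Iv}. A subgroup is non-elementary if and only if it is not virtually cyclic and has no finite orbit of curves. It then has no finite orbit in $\partial\cC$, and its infinite normal subgroups are non-elementary. Two pseudo-Anosov elements that share one fixed point share both. Note that $\Mod(H_0)$ is non-elementary for every handlebody $H_0$, since it contains the twists along two curves that fill $F$.

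\begin{thm}[{\cite[Theorem 2.2.4]{KM}, \cite{Kl}}]\label{thm:KM}
If the group generated by the support of $\mu$ is non-elementary, then $f_no$ converges almost surely to a point of $\partial\cC$. The law $\nu$ of the limit has no atoms, and satisfies $\nu(E)=\sum_s\mu(s)\nu(s^{-1}E)$.
\end{thm}

\begin{thm}[Gou\"ezel {\cite[Theorem 1.1]{Go}}]\label{thm:Gouezel}
Let $\mu$ be a discrete probability measure on the isometries of a Gromov hyperbolic space $(Z,d_Z)$, and let $o\in Z$. If the semigroup generated by its support contains two loxodromic elements with disjoint pairs of fixed points, then there is $\kappa>0$ such that $\Prob(d_Z(o,f_no)\leq\kappa n)\leq e^{-\kappa n}$ for all $n$.
\end{thm}

\section{An obstruction to embeddings}\label{sec:obstruction}

In this section $C\in\cV$, $H$ is a handlebody, and $N=C\cup_FH$ is embedded in the interior of $M$. We first enlarge $C$ as far as $M$ allows, using Bonahon's characteristic compression body \cite{Bo}.

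\begin{lem}\label{lem:enlarge}
There are a compression body $C'\geq C$ and a connected summand $M'$ of $M$ containing $N'=C'\cup_FH$, with the following properties. If $C'$ is a handlebody, then $M'=N'$. If $d(C',H)\geq3$, then $N'$ is hyperbolic, $M'$ is irreducible, and $\partial N'$ is incompressible in $M'$.
\end{lem}

\begin{proof}
Let $X=M\setminus\mathrm{int}\,H$, and write $X=X'\#X''$, where $X'$ is the irreducible factor whose boundary contains $F$. Put $M'=X'\cup_FH$. Compress $F$ in $X'$ as far as possible, and fill the resulting spheres with balls of $X'$. This gives a compression body $C'\subseteq X'$ whose complement is irreducible, and such that $\partial_-C'$ is incompressible in $X'$.

The maps $\pi_1(C')\to\pi_1(X')\to\pi_1(X)$ are injective. A curve of $\cD(C)$ is null-homotopic in $X$, hence in $C'$, so $C\leq C'$ by Dehn's lemma. If $C'$ is a handlebody then $X'=C'$. If $d(C',H)\geq3$, then $N'$ is hyperbolic by Theorem \ref{thm:distance}. In particular it is irreducible with incompressible boundary, and the remaining claims follow.
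\end{proof}

We will use repeatedly that a hyperbolic manifold cannot lie with incompressible boundary in a compression body, in a product $S\times[0,1]$, or in a Seifert manifold. Indeed, the pieces bounded by closed incompressible surfaces in those are $I$-bundles or Seifert manifolds.

\begin{lem}\label{lem:pushoff}
Suppose that $d(C',H)\geq3$ and that $N'=C'\cup_FH$ lies with incompressible boundary in an irreducible manifold $Y$. Let $\cS\subset Y$ be a closed orientable incompressible surface whose components have genus less than $\frac12d(C',H)$. Then $\cS$ can be isotoped off $N'$.
\end{lem}

\begin{proof}
Minimize first the number of curves of $\cS\cap\partial N'$, then the number of components of $\cS\cap N'$. The curves are essential in both surfaces. So a component $P$ of $\cS\cap N'$ is incompressible and satisfies $2-\chi(P)<d(C',H)$. By Theorem \ref{thm:distance} it is boundary parallel in $N'$. An innermost such component could be pushed out of $N'$, contradicting minimality.
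\end{proof}

Let $DM$ be the double of $M$, with $DM=M$ if $M$ is closed. Then $\|DM\|\leq2\|M\|$. Let $v_3$ be the volume of the regular ideal tetrahedron.

\begin{lem}\label{lem:piece}
In Lemma \ref{lem:enlarge}, suppose that $d(C',H)\geq3$. Then $N'$ embeds with incompressible boundary in a hyperbolic piece $Y$ of the prime and JSJ decomposition of $DM$, and $\Vol(Y)\leq2v_3\|M\|$.
\end{lem}

\begin{proof}
If $N'$ is closed, it is a summand of $M$, hence of $DM$, and we take $Y=N'$. Otherwise, forming the connected sum away from $N'$ embeds $N'$ in $M$ with incompressible boundary. The boundary stays incompressible in $DM$, which retracts onto $M$. As $N'$ is irreducible, the reducing spheres of $DM$ can be chosen disjoint from it, so $N'$ lies in an irreducible summand. By Lemma \ref{lem:pushoff}, it lies in a JSJ piece $Y$ of that summand. This piece is not Seifert fibered, so it is hyperbolic. In both cases $\Vol(Y)\leq v_3\|DM\|$, by additivity of the simplicial volume \cite{Gr,So}.
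\end{proof}

\begin{lem}\label{lem:thin}
Let $Y$ be irreducible, with empty or incompressible boundary, and of Heegaard genus $g(Y)$. There is a constant $K_0(Y)$ such that, if $d(C',H)\geq3$ and $N'=C'\cup_FH$ lies in $Y$ with incompressible boundary, then
$$d(C',H)\leq K_0(Y)\qquad\text{and}\qquad\min\{g,d(C',H)\}\leq2g(Y).$$
\end{lem}

\begin{proof}
Fix an untelescoping of a minimal genus splitting of $Y$ \cite{STh}. It consists of a closed incompressible surface $\cS$, possibly empty, cutting $Y$ into pieces $Y_1,\dots,Y_r$, together with Heegaard surfaces $Q_i\subset Y_i$. Each $Q_i$ is strongly irreducible unless $Y_i$ is a compression body. The $Q_i$ and the components of $\cS$ have genus at most $g(Y)$. Let $K_0(Y)$ be the maximum of $2g(Y)$ and of the distances of the strongly irreducible $Q_i$.

We may assume that $d(C',H)>2g(Y)$. By Lemma \ref{lem:pushoff}, $N'$ lies in some $Y_i$, which cannot be a compression body. Since $\partial N'$ is incompressible, $F$ is strongly irreducible in $Y_i$, its associated submanifold is $N'$, and $d(F)=d(C',H)$. Apply Theorem \ref{thm:ST} to $F$ and $Q_i$. The first alternative would put $N'$ in a collar of $\partial Y_i$, and the third contradicts our assumption. So $F$ is isotopic to $Q_i$. Therefore $d(C',H)=d(Q_i)$ and $g\leq g(Y)$.
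\end{proof}

\begin{prop}\label{prop:obstruction}
There are a universal constant $B$ and, for each $M$, a constant $K(M)$ with the following property. If $C\cup_FH$ embeds in $M$, the compression body $C'\geq C$ of Lemma \ref{lem:enlarge} satisfies $d(C',H)\leq K(M)$. If moreover $d(C',H)\geq3$, then
$$\min\{g,d(C',H)\}\leq B\|M\|,$$
and $\min\{g,d(C',H)\}\leq2g(M)$ when $M$ is closed.
\end{prop}

\begin{proof}
Let $K(M)$ be the maximum of $2$ and of the numbers $K_0(Y)$, where $Y$ runs over the finitely many hyperbolic pieces of $DM$. The first claim follows from Lemmas \ref{lem:piece} and \ref{lem:thin}. So does the second, because a theorem of J{\o}rgensen and Thurston bounds $g(Y)$ by a universal multiple of $\Vol(Y)$; see \cite{KoR}. For the last one, apply Lemma \ref{lem:thin} to $Y=M'$, and recall that Heegaard genus is additive under connected sum.
\end{proof}

\section{Random walks on subgroups of the mapping class group}\label{sec:walks}

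Let $\mu$ be a probability measure on $\Mod(F)$ whose support generates a non-elementary group $G$. Let $\nu$ be as in Theorem \ref{thm:KM}, and put $m(V)=\nu(\Lambda(V))$ for $V\in\cV$. The following lemma combines (S) with the classical maximum principle for stationary measures, used for instance in \cite{KM}.

\begin{lem}\label{lem:max}
Let $\cA$ be hereditary and $G$-invariant, and suppose that $m$ does not vanish identically on $\cA$. Let $h$ be the least height of a member of $\cA$ with $m>0$, and let $\cA_h$ be the set of members of $\cA$ of height $h$. Then $m$ attains a maximum on $\cA_h$, and the set where it does so is finite and $G$-invariant.
\end{lem}

\begin{proof}
We claim that for each $\varepsilon>0$, only finitely many $V\in\cA_h$ satisfy $m(V)\geq\varepsilon$. Suppose that $V_1,V_2,\dots$ are distinct such elements. Since $\nu$ has no atoms, there is $r$ such that
$$(\nu\times\nu)\{(\xi,\eta):(\xi\cdot\eta)>r\}<\varepsilon^2.$$
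So every $\Lambda(V_i)$ contains two points with Gromov product at most $r$. By quasi-convexity, $d(o,\cD(V_i))$ is bounded.

Let $E$ be the set of points that lie in infinitely many $\Lambda(V_i)$; then $\nu(E)\geq\varepsilon$. By (S), each $\xi\in E$ lies in some $\Lambda(W)$, where $W\leq V_i$ for infinitely many $i$. Such a $W$ belongs to $\cA$, and has height less than $h$ because the $V_i$ are distinct. Hence $m(W)=0$. As $\cV$ is countable, $\nu(E)=0$, a contradiction.

By the claim, the maximum is attained on a finite non-empty set $\cV_0$. The identity $m(V)=\sum_s\mu(s)m(s^{-1}V)$ shows that $s^{-1}\cV_0\subseteq\cV_0$ for all $s$ in the support of $\mu$. Since $\cV_0$ is finite, these inclusions are equalities, and $\cV_0$ is $G$-invariant.
\end{proof}

\begin{prop}\label{prop:progress}
Let $\cA$ be hereditary and $G$-invariant, and suppose that $G$ has no finite orbit in $\cA$. Then there is $\kappa>0$ such that for all $n$,
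$$\Prob(d_\cA(o,f_no)\leq\kappa n)\leq e^{-\kappa n}.$$
\end{prop}

\begin{proof}
Let $G^+$ be the semigroup generated by the support of $\mu$. By Theorem \ref{thm:Gouezel}, it suffices to find in $G^+$ two loxodromic isometries of $Z_\cA$ with disjoint pairs of fixed points.

By Lemma \ref{lem:max}, $m$ vanishes on $\cA$. By Lemma \ref{lem:boundary}, almost every sample path therefore converges to a point of $\partial Z_\cA$. In particular there are $a_n\in G^+$ with $a_no\to\xi\in\partial Z_\cA$. From now on we work in $Z_\cA$, and use a standard criterion: if $u_no\to\eta\in\partial Z_\cA$ and $(u_no\cdot u_n^{-1}o)$ is bounded, then $u_n$ is loxodromic for large $n$, and its attracting fixed point tends to $\eta$.

If $a_n^{-1}o$ does not converge to $\xi$, the criterion applies to a subsequence of $(a_n)$. If it does, choose $s$ in the support of $\mu$ with $s\xi\neq\xi$. Then $sa_no\to s\xi$ while $(sa_n)^{-1}o\to\xi$, so the criterion applies to $(sa_n)$. Either way $G^+$ contains a loxodromic element $u$. It is also loxodromic on $\cC$, hence pseudo-Anosov; let $u^+$ and $u^-$ be its attracting and repelling fixed points.

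Choose now $s$ in the support of $\mu$ not preserving $\{u^+,u^-\}$. Then $u$ and $sus^{-1}$ have no common fixed point, so $su^+\notin\{u^+,u^-\}$. We have $su^no\to su^+$ and $(su^n)^{-1}o\to u^-$. For large $n$, the element $su^n\in G^+$ is thus loxodromic, with attracting fixed point outside $\{u^+,u^-\}$. Being pseudo-Anosov, it shares no fixed point with $u$.
\end{proof}

We now check the hypothesis on finite orbits for normal subgroups.

\begin{lem}\label{lem:handlebody}
Let $H_0$ be a handlebody. The only element of $\cV$ with a finite $\Mod(H_0)$-orbit is $H_0$.
\end{lem}

\begin{proof}
We use homology with rational coefficients. Let $L$ be the kernel of $H_1(F)\to H_1(H_0)$, and let $\Gamma$ have finite index in $\Mod(H_0)$. The group $\Mod(H_0)$ acts on $H_1(H_0;\Z)$ through all of $\mathrm{GL}_g(\Z)$, and dually on $L$. So $\Gamma$ acts irreducibly on $L$ and on $H_1(F)/L$. A $\Gamma$-invariant subspace not contained in $L$ meets $L$ non-trivially, since $\Gamma$ contains a power of the twist along each curve of $\cD(H_0)$. Hence the only $\Gamma$-invariant subspaces are $0$, $L$ and $H_1(F)$.

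Let $V$ have a finite orbit, and suppose that it is not a handlebody. The kernel of $H_1(F)\to H_1(V)$ is invariant under a finite index subgroup. Its dimension is $g$ minus the total genus of $\partial_-V$, which is less than $g$, so it is zero. Thus $H_1(F)\cong H_1(V)\cong H_1(\partial_-V)$, and $\partial_-V$ is disconnected because $V$ is non-trivial. Its components split $H_1(F)$ into proper subspaces, each invariant under a finite index subgroup. This is impossible.

So $V$ is a handlebody. For $a\in\cD(H_0)$, a non-zero power of $t_a$ extends over $V$, which forces $a\in\cD(V)$ by \cite[Theorem 1]{Mc}. Hence $H_0\leq V$, and $V=H_0$.
\end{proof}

\begin{prop}\label{prop:normal}
\leavevmode
\begin{enumerate}
\item An infinite normal subgroup of $\Mod(H_0)$, where $H_0$ is a handlebody, is non-elementary and has no finite orbit in $\cV\setminus\{H_0\}$.
\item An infinite normal subgroup of $\Mod(F)$ is non-elementary and has no finite orbit in $\cV$.
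\end{enumerate}
\end{prop}

\begin{proof}
Let $G$ be such a subgroup. It is non-elementary, being infinite and normal in a non-elementary group. Take $\mu$ with support $G$. Let $\mathcal F$ be the set of $V\in\cV$ with finite $G$-orbit, and suppose that $\mathcal F\neq\emptyset$. If $V\in\mathcal F$, the orbit $Go$ lies in a bounded neighbourhood of $\cD(V)$, so $m(V)=1$.

Apply Lemma \ref{lem:max} with $\cA=\cV$. The finite set $\cV_0$ that it provides is contained in $\mathcal F$. Since $m=1$ on $\mathcal F$, it consists exactly of the members of $\mathcal F$ of least height. It is therefore invariant under the normalizer of $G$.

In case (1), Lemma \ref{lem:handlebody} gives $\cV_0=\{H_0\}$. As $H_0$ has maximal height, $\mathcal F=\{H_0\}$. In case (2), the same lemma gives $\cV_0=\{H_0\}$ for every handlebody $H_0$, which is absurd.
\end{proof}

\section{The main results}\label{sec:main}

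Theorems \ref{thm:intro1} and \ref{thm:intro2} will follow from Proposition \ref{prop:obstruction} and the next statement. Since it holds for all infinite normal subgroups, it applies equally to the finer equivalence relations of \cite{BD}.

\begin{thm}\label{thm:main}
Let $C\in\cV$, let $H$ be a handlebody and let $D>0$.
\begin{enumerate}
\item Every infinite normal subgroup of $\Mod(F)$ contains an element $f$ such that $d(V,fH)>D$ for all $V\geq C$.
\item Let $H_0$ be a handlebody different from $C$ and $H$. Every infinite normal subgroup of $\Mod(H_0)$ contains an element $f$ such that $d(V,fH)>D$ for all $V\geq C$ other than $H_0$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $\cA=\cV$ in case (1) and $\cA=\cV\setminus\{H_0\}$ in case (2). Apply Propositions \ref{prop:normal} and \ref{prop:progress} to a measure of full support on the subgroup. They show that its orbits in $Z_\cA$ are unbounded. Choose $f$ with $d_\cA(C,fH)>D+2$, and conclude by \eqref{eq:electric}.
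\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro1}]
By stabilizing, choose Heegaard splittings $N=C_k\cup_{F_k}H_k$ of increasing genera $g_k>\max\{Bk,2k\}$, with $H_k$ a handlebody and $C_k$ non-trivial. We define $N_k=C_k\cup_{F_k}f_kH_k$ inductively. By Lemma \ref{lem:Gk} and Theorem \ref{thm:main}(1), we can pick $f_k\in G_k(F_k)$ such that
\begin{equation}\label{eq:choice}
d(V,f_kH_k)>\max\{2g_k,K(N_1),\dots,K(N_{k-1})\}\quad\text{for all }V\geq C_k.
\end{equation}
By Lemma \ref{lem:Gk}, $N_k$ is $Y_k$-equivalent to $N$ and has the required finite quotients. By Theorem \ref{thm:distance} it is hyperbolic, and it has no essential surface with $\chi\geq-2k$, since $2g_k\geq2k+2$.

Property (1) follows from Proposition \ref{prop:obstruction}, because $\min\{g_k,d(V,f_kH_k)\}=g_k$ for all $V\geq C_k$. As $N_k$ embeds in its double, (1) gives $\|DN_k\|>k$. Hence $\Vol(N_k)\geq\frac12v_3\|DN_k\|$ tends to infinity, which completes the proof of (3).

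For (2), let $i<j$. By \eqref{eq:choice} and Proposition \ref{prop:obstruction}, $N_j$ does not embed in $N_i$. Suppose that $N_i$ embeds in $N_j$, and let $C'\geq C_i$ and $N'$ be given by Lemma \ref{lem:enlarge}. By \eqref{eq:choice}, $N'$ is hyperbolic. Since $N_j$ is irreducible, $N'$ lies with incompressible boundary in $N_j$ itself. The components of $\partial N'$ have genus less than $g_j$, so they are boundary parallel in $N_j$ by Theorem \ref{thm:distance}. As $N'$ cannot lie in a collar, its complement consists of collars, and $N'\cong N_j$. In particular $\partial N'\cong\partial N$, so $C'$ and $C_i$ have the same height and are equal. Thus $N_i\cong N_j$, contradicting the fact that $N_j$ does not embed in $N_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro2}]
Fix $k$, and take a stabilized splitting $N=C\cup_FH$ of genus $g>\max\{Bk,2\}$, with $H$ a handlebody. Then $H_0=C\cup U$ is a handlebody, and $M_0=H_0\cup_FH$. We have $C\neq H_0$ because $U\neq\emptyset$. We also have $H\neq H_0$: some curves of $\cD(H)$ and $\cD(H_0)$ meet exactly once, which two curves in the same disc set cannot do.

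By Lemma \ref{lem:Gk} and Theorem \ref{thm:main}(2), there is $f\in G_k(F)\cap\Mod(H_0)$ such that $d(V,fH)>g$ for all $V\geq C$ other than $H_0$. Then $N_k=C\cup_FfH$ is hyperbolic, is $Y_k$-equivalent to $N$, and has the required finite quotients. Since $f$ extends over $H_0$,
$$N_k\cup U=H_0\cup_FfH\cong M_0.$$
In particular $N_k$ embeds in $M_0$ minus a ball, hence in every manifold having $M_0$ as a connected summand.

Conversely, suppose that $N_k$ embeds in $M$ and $\|M\|\leq k$. By Proposition \ref{prop:obstruction}, the compression body $C'$ of Lemma \ref{lem:enlarge} can only be $H_0$. That lemma then says that $H_0\cup_FfH\cong M_0$ is a connected summand of $M$.
\end{proof}

\section{Upper bounds for embedding probabilities}\label{sec:proba}

\begin{proof}[Proof of Theorem \ref{thm:intro3}]
The claim about normal subgroups is Proposition \ref{prop:normal}(2). In general, the hypothesis says that $G$ has no finite orbit in $\cV$. It then has no finite orbit of curves, since a curve determines the compression body obtained by compressing along it alone. As $G$ is not virtually cyclic, it is non-elementary. Apply Proposition \ref{prop:progress} with $\cA=\cV$, and put $b=d_\cV(o,C)+d_\cV(o,H)+2$. By \eqref{eq:electric}, with probability at least $1-e^{-\kappa n}$,
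\begin{equation}\label{eq:event}
d(V,f_nH)\geq\kappa n-b\quad\text{for all }V\geq C.
\end{equation}
By Proposition \ref{prop:obstruction}, this prevents $N'_n$ from embedding in $M$ as soon as $\kappa n-b>K(M)$. By the Borel--Cantelli lemma, \eqref{eq:event} almost surely holds for all large $n$, which gives the last assertion.
\end{proof}

For Theorem \ref{thm:intro4}, we need a bound on $d(V,H)$ that is linear in $\|M\|$ when $g$ is fixed. For closed manifolds this is the following result, which we have not used so far.

\begin{thm}[Hamenst\"adt--J\"ackel {\cite[Theorem 5]{HJ}}]\label{thm:HJ}
For each $g\geq2$ there are $R_g,c_g>0$ such that, if $H',H$ are handlebodies of genus $g$ with $d(H',H)\geq R_g$, then $H'\cup_FH$ is hyperbolic of volume at least $c_g\,d(H',H)$.
\end{thm}

We reduce to the closed case by filling the boundary at a controlled cost. The change of metric below is in the spirit of the drilling estimates of \cite{AST}, but only requires a lower bound on curvature.

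\begin{lem}\label{lem:filling}
For each $g$ there is $A_0$ with the following property. If $N'$ is hyperbolic and $\partial N'$ has total genus at most $g$, then one can glue handlebodies to $\partial N'$ to obtain a closed manifold $\widehat N$ with $\|\widehat N\|\leq A_0(\Vol(N')+1)$.
\end{lem}

\begin{proof}
Sufficiently long Dehn fillings of the cusps keep $N'$ hyperbolic and decrease its volume, by Thurston's theorem (applied to the double along the geodesic boundary, if there is any). We may thus assume that $\Sigma=\partial N'$ is non-empty and totally geodesic. By Bers' theorem, $\Sigma$ has a geodesic pants decomposition $P$ whose curves have length at most $L=L(g)$. These curves have disjoint collars in $\Sigma$, and $\Sigma$ has a collar in $N'$ \cite{Ba}, of widths depending only on $g$. So the curves of $P$ have disjoint embedded tubes of some radius $R=R(g)$ in $DN'$.

Around a curve of length $\ell$, the metric is
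$$dr^2+\sinh^2r\,d\theta^2+\cosh^2r\,dz^2,\qquad\theta\in\R/2\pi\Z,\quad z\in\R/\ell\Z,$$
and the $z$-circles represent the framing given by $\Sigma$. Fix smooth positive functions $\alpha,\beta$ on $(0,R]$, equal to $\sinh r$ and $\cosh r$ near $R$, and to $1$ and $2\pi r/L$ near $0$. Replace the metric on the tube by
$$dr^2+\alpha(r)^2d\theta^2+\beta(r)^2dz^2.$$
The completion is a solid torus in which the $z$-circles are meridians. Near its core it is the product of a circle with a flat cone of angle $2\pi\ell/L\leq2\pi$. We round off the cone point with non-negative curvature, without increasing the volume. Elsewhere the curvature operator has eigenvalues $-\alpha''/\alpha$, $-\beta''/\beta$ and $-\alpha'\beta'/\alpha\beta$, which are bounded in terms of $g$. The volume of the new solid torus is also bounded in terms of $g$.

Let $X$ be the closed manifold obtained by doing this along all the curves of $P$. Its curvature is bounded below, and its volume exceeds $2\Vol(N')$ by a bounded amount, with bounds depending only on $g$. Gromov's main inequality \cite{Gr} bounds $\|X\|$ by its volume times a constant depending only on the lower curvature bound. Hence $\|X\|\leq2A_0(\Vol(N')+1)$ for some $A_0=A_0(g)$.

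Let $\widehat N$ be obtained from $N'$ by gluing in the handlebodies in which the curves of $P$ bound discs. Attaching $2$-handles to $N'$ along $P$ gives $\widehat N$ minus some balls, and $X$ is the double of this manifold. So $X$ is the connected sum of two copies of $\widehat N$ and of copies of $S^1\times S^2$, and $\|X\|=2\|\widehat N\|$.
\end{proof}

\begin{prop}\label{prop:linear}
For each $g$ there is $A$ such that, if $C\cup_FH$ embeds in $M$, then $d(V,H)\leq A(\|M\|+1)$ for some $V\geq C$.
\end{prop}

\begin{proof}
Let $C'$ and $N'$ be as in Lemma \ref{lem:enlarge}. We may assume that $d(C',H)\geq3$, and we embed $N'$ in the hyperbolic piece $Y$ of Lemma \ref{lem:piece}. The toral components of $\partial N'$ are boundary parallel in $Y$. Let $\Sigma$ consist of the other components, keeping one in each parallelism class. Then $N'$ is homeomorphic to a component of $Y$ cut along $\Sigma$.

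By Agol, Storm and Thurston \cite[Theorem 9.1]{AST}, $\Vol(Y)$ is at least $\frac12v_3$ times the simplicial volume of the manifold obtained by cutting $Y$ along the incompressible surface $\Sigma$ and doubling along the cut. Hence
$$\Vol(N')\leq\Vol(Y)\leq2v_3\|M\|.$$
The manifold $\widehat N$ of Lemma \ref{lem:filling} has the form $V\cup_FH$ for a handlebody $V\geq C'$, and $\|\widehat N\|\leq A_0(2v_3\|M\|+1)$. By Theorem \ref{thm:HJ}, $d(V,H)\leq\max\{R_g,v_3\|\widehat N\|/c_g\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro4}]
If \eqref{eq:event} holds and $N'_n$ embeds in $M$, then $A(\|M\|+1)\geq\kappa n-b$ by Proposition \ref{prop:linear}. Any $c<\min\{\kappa,\kappa/A\}$ will do.
\end{proof}

\begin{rem}\label{rem:sharp}
Theorems \ref{thm:intro3} and \ref{thm:intro4} are sharp in the following respects.
\begin{enumerate}
\item If $C$ has a finite $G$-orbit, the manifolds $N'_n\cong f_n^{-1}C\cup_FH$ fall into finitely many homeomorphism types. So the condition on compression bodies is necessary for the conclusion to hold for all splittings.
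\item We always have $\Prob(N'_n\text{ embeds in }N)\geq\Prob(f_n=1)$. If $\mu$ is symmetric, the latter probability is at least exponential in $n$ along even times, and it is larger than any decaying exponential when $G$ is virtually cyclic.
\item Fix a handlebody $H'\geq C$, a fundamental cycle of $F$, and a finite symmetric generating set of $\Mod(F)$. For each generator, fix a chain in $F\times[0,1]$ joining the cycle to its image. Stacking these chains shows that $\|H'\cup_FfH\|$ is at most linear in the word length of $f$. If $\mu$ has finite first moment, it follows that almost surely the infimum of $\|M\|$ over the manifolds $M$ containing $N'_n$ lies between two positive multiples of $n$, for all large $n$.
\end{enumerate}
\end{rem}

\end{document}
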